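\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\SS{\mathbb S}
\def\eps{\varepsilon}
\def\bn{\mathbf n}
\def\pt{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Two-sided non-collapsing for hypersurface flows]{Two-sided non-collapsing for uniformly parabolic hypersurface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homogeneous degree one speed defined on a convex cone, every embedded, uniformly parabolic curvature flow is non-collapsing on both sides. This holds in the sphere, in hyperbolic space and in any other Riemannian manifold, and requires neither concavity nor convexity of the speed.
\end{abstract}

\maketitle

\section{Introduction}

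Consider a smooth family $X:M^n\times[0,T)\to(N^{n+1},\bar g)$ of embeddings of a closed manifold into a complete Riemannian manifold, with $n\ge2$ and $T<\infty$. Suppose that $M_t=X(M,t)$ bounds a relatively compact open set $\Omega_t$ with outward unit normal $\nu$, and that
\begin{align}\label{flow}
\frac{\pt X}{\pt t}=-F\nu .
\end{align}
Here $F$ is a smooth, positive, symmetric function of the principal curvatures $\kappa_i$, defined on an open symmetric cone $\Gamma\subset\R^n$. It is homogeneous of degree one and satisfies $\pt F/\pt\kappa_i>0$. The solution is \emph{uniformly parabolic} if its principal curvatures stay in a closed symmetric cone $\Gamma_0\subset\Gamma\cup\{0\}$. Our aim is to show that, for convex $\Gamma$, this pointwise condition alone prevents collapsing from either side.

For distinct points $p=X(x,t)$ and $q=X(y,t)$ at distance $d$, let $\xi$ be the initial unit tangent of a minimizing geodesic from $p$ to $q$, and put
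\begin{align}\label{defk}
k(x,y,t)=-\frac2d\langle\xi,\nu(x,t)\rangle .
\end{align}
The interior and exterior sphere curvatures $\bar k(x,t)$ and $\underline k(x,t)$ are the supremum and the infimum of $k$ over $y\ne x$. In $\R^{n+1}$ these are the functions of \cite{ALM}. The functions used in \cite{AHLW} for $\SS^{n+1}$ and $\H^{n+1}$ have $\cot(d/2)$ and $\coth(d/2)$ in place of $2/d$. They differ from ours by at most $1$, so our results apply to them too. The flow is \emph{interior non-collapsing} if $\bar k/F$ is bounded above, and \emph{exterior non-collapsing} if $\underline k/F$ is bounded below.

Non-collapsing for mean-convex mean curvature flow is due to White \cite{Wh} and Sheng and Wang \cite{SW}. Andrews \cite{An12} proved it with a two-point maximum principle, and Brendle \cite{Br} found the sharp constants. For nonlinear speeds the two-point method in general controls one side only: the interior when $F$ is concave, and the exterior when $F$ is convex. This was shown by Andrews, Langford and McCoy \cite{ALM} in $\R^{n+1}$, and by Andrews, Han, Li and Wei \cite{AHLW} in $\SS^{n+1}$ and, under a bound on $\tr\dot F$, in $\H^{n+1}$. Andrews and Langford \cite{AL} obtained both sides for convex hypersurfaces and concave, inverse-concave speeds. Brendle and Huisken \cite{BH} obtained interior and derivative estimates for a particular flow of two-convex hypersurfaces in Riemannian manifolds. Langford and Lynch \cite{LL} pointed out that for non-convex hypersurfaces no two-sided estimate was known beyond mean curvature flow. Recently Sheng and Zhu \cite{SZ1} gave a sufficient condition for the exterior bound and verified it for the speeds $H-\eps|A^\circ|^2/H$, with $\eps$ small depending on the initial hypersurface. In \cite{SZ2} they proved the interior bound, without concavity, for convex ancient solutions which sweep out $\R^{n+1}$.

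We prove the exterior estimate for all speeds.

\begin{thm}\label{ext}
Every embedded, uniformly parabolic solution of \eqref{flow} satisfies
\[
\underline k\ge-\alpha F-C\qquad\text{on }M\times[0,T),
\]
where $\alpha$ depends only on $n$, $F$ and $\Gamma_0$, and $C$ depends on the solution.
\end{thm}

The speed has a positive lower bound on $[0,T)$, so this gives exterior non-collapsing. For the interior estimate we need the following condition on the cone:
\begin{align}\label{cone}
\kappa+\kappa'\ \text{ has a positive component for all }\ \kappa,\kappa'\in\Gamma_0\setminus\{0\}.
\end{align}
It holds if $H=\sum\kappa_i$ is positive on $\Gamma_0\setminus\{0\}$. In particular, \emph{it is automatic when $\Gamma$ is convex}, as is assumed in \cite{AHLW}. Indeed, averaging over permutations then puts $\frac Hn(1,\dots,1)$ in $\Gamma$, and Euler's identity at this point gives $H>0$.

\begin{thm}\label{int}
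Let $X$ be an embedded, uniformly parabolic solution of \eqref{flow}, and assume \eqref{cone}. There are $\alpha,\eps>0$ depending only on $n$, $F$ and $\Gamma_0$, and $C$ depending on the solution, such that the following hold.
\begin{enumerate}
\item $\bar k\le\alpha F+C$ on $M\times[0,T)$.
\item Suppose $F(x,t)\ge C$, and put $r=\eps/F(x,t)$. Take normal coordinates $(x',z)\in\R^n\times\R$ at $X(x,t)$ with $\pt_z=\nu$ there. For $t-r^2\le s\le t$, the part of $M_s$ in $\{|x'|\le r,\ |z|\le r\}$ is a single graph, on which $|A|\le\alpha F(x,t)$.
\item If $\Gamma$ is convex and $F$ is concave or convex, then $|\nabla^mA|\le C_mF^{m+1}$ for all $m\geq1$, with $C_m$ depending on the solution.
\end{enumerate}
\end{thm}

In the standard situations uniform parabolicity is itself automatic.

\begin{cor}\label{spaceforms}
Let $N$ be the simply connected space form of curvature $c\in\{1,0,-1\}$, and let $\Gamma$ be convex. Assume one of the following:
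\begin{enumerate}
\item $F$ is concave and extends continuously by zero to $\pt\Gamma$, and $\tr\dot F$ is bounded if $c=-1$;
\item $F$ is convex, $\Gamma$ contains all non-zero vectors with non-negative components, and $c\ge0$;
\item $n=2$ and $c=0$.
\end{enumerate}
Then every embedded solution of \eqref{flow} satisfies $-CF\le\underline k\le\bar k\le CF$ for some $C$.
\end{cor}

For example, the flows by $\sigma_m^{1/m}$ in $\SS^{n+1}$ and $\R^{n+1}$, and by $\sigma_m/\sigma_{m-1}$ in all three space forms, are non-collapsing on both sides for arbitrary embedded initial data with curvatures in the G\aa rding cone.

The hypotheses are essentially necessary. A two-sided bound $|k|\le CF$ implies $|A|\le CF$. So if $\Gamma$ is convex and $F$ vanishes on $\pt\Gamma$, two-sided non-collapsing is \emph{equivalent} to uniform parabolicity. Condition \eqref{cone} cannot be dropped either. Write $\bar\Gamma_+$ for the set of vectors with non-negative components.

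\begin{prop}\label{sharp}
Suppose that $\bar\Gamma_+\setminus\{0\}\subset\Gamma$ and $\Gamma+\bar\Gamma_+\subset\Gamma$, and that $\kappa+\kappa'$ has no positive component for some $\kappa,\kappa'\in\Gamma$. Then there is an embedded, uniformly parabolic solution in $\R^{n+1}$ on which $F$ is bounded and $\bar k$ is not.
\end{prop}

An example is the convex speed $F=H+\frac12|A|$ on $\Gamma=\{F>0\}$.

Our constants are not explicit and we do not determine the best $\alpha$. Nor do we claim that the collapsing ratios are monotone. In this generality they are not, since some of these flows fail to preserve convexity \cite{AMZ}.

The proof does not use the two-point maximum principle. Its outline follows White's exclusion of multiplicity two planes \cite{Wh} and the half-space convergence of Haslhofer and Kleiner \cite{HK}. We have no monotonicity formula and no minimizing property. In their place we use the Krylov--Safonov inequality for the speed, and the fact that $|A|/F$ bounds the tangential Hessian of the arrival time. The truncation in Lemma \ref{slow} is in the spirit of Savin \cite{Sa}. Planar sections, which appear in Lemma \ref{tilt}, were used for convex solutions in \cite{XW,BLL,SZ2}. The test function in Lemma \ref{graph} is a relative of Tso's \cite{Tso}.

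\section{Proof of the main theorems}

We first show that a point where the speed is small, relative to the scale of observation, belongs to a flat sheet with nothing outside it. This gives Theorem \ref{ext}. We then show that nothing lies just inside the sheet, which gives Theorem \ref{int}.

Fix $n$, $F$ and $\Gamma_0$. A constant is \emph{universal} if it depends only on these and on any parameters displayed with it. Write $h$ for the second fundamental form, $|A|_F^2=\dot F^{ij}h_i^ph_{pj}$ and $\Box=\pt_t-\dot F^{ij}\nabla_i\nabla_j$. By compactness and Euler's identity there is a universal $\Lambda\ge1$ with
\begin{align}\label{ell}
\Lambda^{-1}g\le\dot F\le\Lambda g,\qquad |A|\le\Lambda F,\qquad F\le n\Lambda\kappa_{\max},\qquad F^2\le n\Lambda|A|_F^2 .
\end{align}
The speed (see \cite{An94}) and any function $\psi$ on $N\times\R$ satisfy
\begin{align}\label{evol}
\Box F=\big(|A|_F^2+\dot F^{ij}\bar R_{i\nu j\nu}\big)F,\qquad
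\Box\psi=\psi_t-\dot F^{ij}\bar\nabla_i\bar\nabla_j\psi .
\end{align}
Since $T<\infty$, the first equation shows that $\inf F$, the infimum over the whole solution, is positive.

The hypersurfaces are embedded and move inward, so the domains $\Omega_t$ are strictly nested. Define the arrival time $u$ on $\bar\Omega_0$ by $u=t$ on $M_t$ and $u=T$ on $\bigcap_t\bar\Omega_t$. Then $\Omega_t=\{u>t\}$, and we regard $F$, $\nu$ and $h$ as functions on $\{u<T\}$. There
\begin{align}\label{arrival}
\bar\nabla u=-\nu/F,\qquad \bar\nabla^2u|_{TM_t}=-h/F .
\end{align}

Choose $\ell_0>0$ so that normal coordinates exist on the ball of radius $\ell_0$ about each point of $\bar\Omega_0$ and satisfy $|\pt^2\bar g|\le\ell_0^{-1}\inf F$ there. Put $\ell(p)=\min\{\ell_0,\sqrt{u(p)},d(p,M_0)\}$. For $0<u(p)<T$ and $r>0$, call the pair $(p,r)$ \emph{$\eps$-flat} if
\[
rF(p)\le\eps\qquad\text{and}\qquad r\le\eps\,\ell(p).
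\]
To \emph{rescale at $(p,r)$} is to divide distances by $r$ and to replace $t$ by $(t-u(p))/r^2$. We keep the same notation afterwards, so that $u(p)=0$. The \emph{standard coordinates} of $(p,r)$ are normal coordinates $x=(x',z)$ at $p$ for the rescaled metric, with $e:=\pt_z=\nu$ at $p$. We write $\Pi=\{z=0\}$, $B_R=\{|x|<R\}$, and $D$ for coordinate derivatives.

A \emph{flat sequence} consists of solutions, possibly in different manifolds, rescaled at $\eps_j$-flat pairs $(p_j,r_j)$ with $\eps_j\to0$. It comes with coordinates in which $p_j\to0$, $\nu(p_j)\to e$ and
\begin{align}\label{metric}
\|\bar g_{ab}-\delta_{ab}\|_{C^2(B_R)}=o(\inf F)\qquad\text{for every }R.
\end{align}
Standard coordinates have these properties. For large $j$ the ball $B_R$ lies inside the initial domain, and the solution exists for $-R\le t\le0$. We omit the index $j$ where possible, and we use two remarks repeatedly.

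First, a statement which holds for large $j$ in every flat sequence holds in the standard coordinates of every $\eps$-flat pair, for some universal $\eps>0$. Second, suppose that $q_j$ and $\nu(q_j)$ converge, that $u(q_j)$ is bounded, and that $F(q_j)\to0$. Then $\ell(q_j)/\ell(p_j)\to1$. So after a fixed Euclidean motion, any fixed dilation and a shift of time, we have a flat sequence based at $q_j$.

In a flat sequence let $\bn=(\bn',\bn_z)=-Du/|Du|$ be the Euclidean unit normal, and let $\omega=dz(\nu)$. On bounded sets, $\bn_z=\omega+o(1)$ and $F|Du|=1+o(1)$. The equation $\bar\nabla_t\nu=\nabla F$ and the Codazzi equation give
\begin{align}\label{omega}
\Box\omega=|A|_F^2\,\omega+o(F).
\end{align}
Here the error terms are bounded by a multiple of $(1+F)(|\bar\nabla^2z|+|\bar\nabla^3z|+|\bar R|)$, which is $o(F)$ by \eqref{metric}.

We need the weak Harnack inequality of Krylov and Safonov \cite{KS} in its viscosity form (see \cite{Wa} and \cite[Section 3]{KST}). For $R\ge2$ let
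\[
Q_R=\{(x',t):|x'|\le R,\ -R^2\le t\le-R^{-2}\},
\]
and let $\mathcal M^-$ be Pucci's minimal operator with constants $(2\Lambda)^{-1}$ and $2\Lambda$. Suppose that $w\ge0$ is continuous and satisfies
\begin{align}\label{pucci}
w_t-\mathcal M^-(D^2w)+|Dw|\ge-1
\end{align}
in the viscosity sense for $|x'|\le2R$ and $-4R^2\le t\le0$. Then, for a universal $\gamma>0$,
\begin{align}\label{weakH}
\|w\|_{L^\gamma(Q_R)}\le C(R)\Big(1+\inf_{|x'|\le1}w(x',0)\Big).
\end{align}

\begin{lem}\label{slow}
For $R\ge2$ and $\eta>0$ there is a universal $m=m(R,\eta)\ge2$ with the following property. In any flat sequence, for large $j$ and all $(x',t)\in Q_R$ outside a set of measure at most $\eta$, the hypersurface $M_t$ contains a point $(x',z)$ at which
\[
F\le mF(p_j),\qquad |z|+|\bn-e|=o(1),
\]
where the $o(1)$ is uniform in $(x',t)$.
\end{lem}

\begin{proof}
Put $\lambda=F(p_j)+|1-\omega(p_j)|+|z(p_j)|$, so that $\lambda\to0$, and consider
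\[
G=\frac F{F(p_j)}+\frac{1+\lambda-\omega}\lambda+\frac{z^2}{\sqrt\lambda}.
\]
By \eqref{metric} each term is non-negative, and $G(p_j)\le4$. Fix $m$. Where $G\le m$ we have $F\le m\lambda$, $1-\omega\le m\lambda$ and $z^2\le m\sqrt\lambda$. Hence $\bn\to e$ there, and $|\nabla z|^2=|dz|^2-\omega^2=O(\lambda)$. By \eqref{evol} and \eqref{omega}, on this set
\[
\Box F\ge-o(F(p_j)),\qquad \Box\omega\le O(\lambda^2)+o(\lambda),\qquad \Box z^2\ge-O(\lambda).
\]
Thus $\Box G\ge-o(1)$ where $G\le m$.

Let $w(x',t)$ be the minimum of $m$ and the values of $G$ on $M_t\cap(\{x'\}\times[-1,1])$. This function is continuous, because $M_t$ is transverse to the vertical direction and $|z|<1$ where $G\le m$. Let $\phi(x',t)$ touch $w$ from below. If $w=m$ at the contact point, then $\phi$ has a maximum there and satisfies \eqref{pucci}. Otherwise $\phi$ touches $G$ from below at a point with $G<m$, so $\Box\phi\ge-o(1)$ at that point. The tangent plane there is almost horizontal, so \eqref{evol} and \eqref{metric} again give \eqref{pucci}. By \eqref{weakH} the set $\{w=m\}\cap Q_R$ has measure at most $C(R)m^{-\gamma}$. It remains to choose $m$ large.
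\end{proof}

We call the points supplied by Lemma \ref{slow} \emph{slow}. Letting $\eta\to0$, we see that for any $y\in\Pi$ and $t\le0$ there are points $y_j$ with
\begin{align}\label{dense}
y_j\to y,\qquad u(y_j)\to t,\qquad F(y_j)\to0,\qquad \bn(y_j)\to e .
\end{align}
At this stage the slow points might form a sheet with many small holes. Even so, two such sheets cannot cross.

\begin{lem}\label{tilt}
For $\sigma>0$ there is a universal $\eps_1(\sigma)>0$ with the following property. In any flat sequence, for any $\rho,R>0$ and large $j$, every point $q$ with
\[
|q'|\le R,\qquad |z(q)|\le\rho,\qquad -R\le u(q)\le0,\qquad \rho F(q)\le\eps_1
\]
satisfies $|\bn'(q)|\le\sigma$.
\end{lem}

\begin{proof}
Suppose that the statement fails with $\eps_1=1/i$ for every $i$. For each $i$ take an offending point $q$, with $j$ as large as we wish. There is a slow point within distance $\rho$ of $(q',0)$ whose time lies in $[u(q)-\rho^2,u(q)]$. Take it as base point and rescale by $\rho$. After passing to a subsequence, this produces a flat sequence which contains points $q_i$ with
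\[
q_i\to q_\infty,\qquad 0\le u(q_i)\le1,\qquad F(q_i)\to0,\qquad \bn(q_i)\to e^*\ne\pm e .
\]
Let $\Pi^*$ be the hyperplane through $q_\infty$ normal to $e^*$, and let $P$ be the plane spanned by $e$ and $e^*$. For $\zeta$ in a fixed unit ball of $\Pi\cap\Pi^*$, let $\Delta_\zeta$ be the disc of radius $2$ about $\zeta$ in $\zeta+P$. The hyperplanes $\Pi$ and $\Pi^*$ cut $\Delta_\zeta$ in two transverse diameters.

Let $\tilde u$ be the restriction of $u$ to $\Delta_\zeta$. At a regular point, let $\tau$ be the unit tangent and $\varkappa$ the Euclidean curvature of the level curve. By \eqref{ell}, \eqref{arrival} and \eqref{metric},
\[
|\varkappa|\,|D\tilde u|=|D^2u(\tau,\tau)|\le2\Lambda .
\]
Fix a large $L$ and put $I=[-L-1,-1]$. The coarea formula gives
\[
\int_I\int_{M_t\cap\Delta_\zeta}|\varkappa|\,ds\,dt\le8\pi\Lambda .
\]
Together with Sard's theorem, this shows that for $t\in I$ outside a set of measure $L/4$, the section $M_t\cap\Delta_\zeta$ is a regular embedded curve of total curvature at most $32\pi\Lambda/L$.

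Now apply Lemma \ref{slow}, with small $\eta$, both at the base points and at the points $q_i$. The lines in the directions $e$ and $e^*$ lie in planes parallel to $P$. So by Fubini's theorem we can choose $\zeta$, and a time $t$ as above, such that the section contains a slow point of each family within distance $1$ of $\zeta$. The arc of the section through the first point turns by $O(1/L)$. It therefore runs to $\pt\Delta_\zeta$ in both directions, staying $C^1$-close to the diameter $\Pi\cap\Delta_\zeta$. In the same way the arc through the second point is $C^1$-close to $\Pi^*\cap\Delta_\zeta$. For large $L$ and $i$ the two arcs cross, which contradicts embeddedness.
\end{proof}

The next two lemmas let us spread a point of $\bar\Omega_t$ into a graph, and fill the space between two graphs.

\begin{lem}\label{transport}
For $R\ge1$ and $0<\sigma\le1$ there is a universal $T_0=T_0(R,\sigma)$ with the following property. In any flat sequence, for any $t_0\le0$, large $j$ and $q\in\bar\Omega_{t_0}\cap B_R$, there is a continuous function $\varphi$ on $\{|x'|\le R\}$ whose graph lies in $\Omega_{t_0-T_0}$ and which satisfies $|\varphi(x')-z(q)|\le\sigma|x'-q'|$.
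\end{lem}

\begin{proof}
Choose a smooth function $b$ with $|b|\le\sigma$ which equals $-\sigma\bn_z$ on $\{u\le t_0\}$. For $\xi\in\R^n$ with $|q'+\xi|\le R$, solve
\[
\frac{dx}{ds}=\big(\xi,\,|\xi|\,b(x)\big),\qquad x(0)=q,
\]
and let $\varphi(q'+\xi)$ be the height of $x(1)$. Then $\varphi$ is continuous and satisfies the stated bound. Along the curve we have $|x'|\le R$ and $|z|\le3R$.

Put $\eps_1=\eps_1(\sigma/2)$ and $T_0=13R^2/\eps_1$. While $t_0-T_0\le u\le t_0$ on the curve,
\[
\frac{du}{ds}=|Du|\big(\sigma|\xi|\bn_z^2-\bn'\cdot\xi\big).
\]
This is non-negative if $|\bn'|\le\sigma/2$. Otherwise Lemma \ref{tilt} gives $F\ge\eps_1/(3R)$, so $|Du|\le6R/\eps_1$ and $du/ds\ge-12R^2/\eps_1$. Hence $u>t_0-T_0$ on the whole curve.
\end{proof}

\begin{lem}\label{fill}
Let $K_0=3n\Lambda^2+3$, $z_0>0$ and $a\ge2K_0z_0$. In any flat sequence the following holds for large $j$. Let $\varphi_1<\varphi_2$ be continuous functions on $\{|x'|\le2a\}$ with values in $[-2z_0,2z_0]$, whose graphs lie in $\Omega_t$ for some $t\le0$. Then $\Omega_t$ contains every point between the graphs with $|x'|\le a$.
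\end{lem}

\begin{proof}
Let $\Phi=|x'|^2-K_0z^2$. The set $\{\varphi_1\le z\le\varphi_2,\ \Phi\le a^2\}$ is compact and lies in $\{|x'|<2a\}$. Suppose that the minimum of $u$ over this set is at most $t$. The minimum point is on neither graph, and it is not a critical point of $u$. So it lies on $\{\Phi=a^2\}$, and $\nu=\bar\nabla\Phi/|\bar\nabla\Phi|$ there. The second derivative test and \eqref{arrival} give $|\bar\nabla\Phi|\,h\le\bar\nabla^2\Phi$ on the tangent space.

Since $|x'|\ge a\ge K_0|z|$, the tangent space contains a Euclidean unit vector $\tau$ with $\tau_z^2\ge\frac12$. For this vector $D^2\Phi(\tau,\tau)\le1-K_0$. Also $D^2\Phi\le2$. So for large $j$,
\[
|\bar\nabla\Phi|\,\kappa_{\min}\le2-K_0,\qquad|\bar\nabla\Phi|\,\kappa_{\max}\le3 .
\]
This contradicts the inequality $|\kappa_{\min}|\le n\Lambda^2\kappa_{\max}$, which follows from \eqref{ell}.
\end{proof}

Call a pair $(p,r)$ \emph{clear} if $\exp_p(r\nu)\notin\bar\Omega_{u(p)}$.

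\begin{prop}\label{half}
\begin{enumerate}
\item There is a universal $\eps_0>0$ such that every $\eps_0$-flat pair is clear.
\item In any flat sequence, for any $R,\delta>0$ and large $j$, we have $\bar\Omega_{-R}\cap B_R\subset\{z<\delta\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (2) for flat sequences with the following extra property, stated before rescaling:
\begin{align}\label{extra}
\text{every $\eps_j$-flat pair $(y,s)$ with $s\le r_j/2$ and $u(y)\le u(p_j)$ is clear.}
\end{align}
If (2) fails, then along a subsequence there are $t_0<0$ and points $q_j\in\bar\Omega_{t_0}$ converging to a point $q$ of height $z_0>0$. Put
\[
a=2K_0z_0+2,\qquad R=2a+|q|,\qquad\sigma=z_0/(8R),\qquad T_0=T_0(R,\sigma).
\]
By Lemma \ref{slow} there are slow points $y_j$ with $|y_j'|\le1$, with bounded times $u(y_j)\le t_0-T_0$, and with $F(y_j)\le mF(p_j)$ for a fixed $m\ge2$. We may assume that $y_j\to y\in\Pi$. Put $s=\min\{1/m,z_0/4\}$. Before rescaling, the pair $(y_j,sr_j)$ is $\eps_j$-flat for large $j$, so it is clear by \eqref{extra}. Hence the points $\hat y_j=\exp_{y_j}(s\nu)$ lie outside $\Omega_{t_0-T_0}$, and they converge to $y+se$.

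By \eqref{dense} there are points of $\bar\Omega_{t_0}$ converging to $y$. Apply Lemma \ref{transport} to these points and to $q_j$. We obtain graphs $\varphi_1$ and $\varphi_2$ in $\Omega_{t_0-T_0}$ with
\[
|\varphi_1|\le\tfrac14z_0+o(1),\qquad|\varphi_2-z_0|\le\tfrac14z_0+o(1),\qquad\varphi_1(\hat y_j')\to0 .
\]
So $\hat y_j$ lies between the graphs, and Lemma \ref{fill} puts it in $\Omega_{t_0-T_0}$. This contradiction proves (2) under \eqref{extra}.

Suppose now that (1) fails. Then for $\eps_j=1/j$ some solution has an $\eps_j$-flat pair which is not clear. On a compact time interval the scales of pairs which are not clear are bounded below, by embeddedness. If \eqref{extra} fails, replace the pair by one which violates \eqref{extra}. After finitely many steps we reach an $\eps_j$-flat pair $(p_j,r_j)$ which is not clear and satisfies \eqref{extra}. In its standard coordinates the point $(0,1)$ belongs to $\bar\Omega_0$. This contradicts what we have just proved, so (1) holds.

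Finally, (1) implies \eqref{extra} in every flat sequence for large $j$. This gives (2) in general.
\end{proof}

We now turn flatness into a curvature bound.

\begin{lem}\label{graph}
There are universal constants $\delta\in(0,\frac18]$ and $C$ with the following property. In any flat sequence, for any $t_0\le0$ and large $j$, suppose that $\Omega_{t_0}$ contains the graph of a continuous function $\varphi$ on $\{|x'|\le3\}$ with $|\varphi|\le\delta$. Then for $t_0-1\le t\le t_0$ the set $M_t\cap\{|x'|\le1,\ \varphi<z\le1\}$ is the graph of a smooth function $v$ with $|v_t|+|Dv|+|D^2v|\le C$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of points with $|x'|\le2$, $\varphi<z\le1$ and $t_0-2\le u\le t_0$. By Proposition \ref{half} we have $|z|\le\delta$ on $\Sigma$. Since $\Sigma$ also avoids the graph of $\varphi$, it is a compact piece of the solution. Its parabolic boundary lies in $\{|x'|=2\}\cup\{t=t_0-2\}$. Put
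\[
\lambda=\delta/\min\{\eps_1(\tfrac1{10}),\tfrac14\eps_0\},\qquad f=\lambda F .
\]
We claim that on $\Sigma$,
\begin{align}\label{dich}
f\le1\quad\Longrightarrow\quad\omega\ge\tfrac34 .
\end{align}
Indeed, if $f\le1$ then $|\bn'|\le\frac1{10}$ by Lemma \ref{tilt}. By Proposition \ref{half}(1), the outward normal geodesic of length $4\delta$ does not return to the enclosed domain. If it pointed downward it would meet the graph of $\varphi$. So it points upward, and \eqref{dich} follows.

Choose a smooth function $\zeta(x',t)$ with values in $[-\frac12,2]$ and universally bounded derivatives. We take it equal to $2$ on the parabolic boundary, and equal to $-\frac12$ where $|x'|\le1$ and $t\ge t_0-1$. Let $\psi=\zeta^3$, so that $|D\psi|^2\le C|\psi|$. Define
\[
W=\omega-\tfrac14-\chi(f)+\psi f,\qquad\chi(f)=\frac1{4(1+f)} .
\]
By \eqref{dich}, $W>0$ wherever $f\le1$. Also $W>0$ on the parabolic boundary. Suppose that $W$ vanishes somewhere, and consider an earliest such point. There $\Box W\le0$, $f\ge1$ and $|\psi|f\le2$. By \eqref{evol} and \eqref{omega},
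\[
\Box W=|A|_F^2\,(\omega+\psi f-f\chi')+\chi''|\nabla f|_F^2-2\langle\nabla\psi,\nabla f\rangle_F+f\,\Box\psi+o(F),
\]
where $\langle\cdot,\cdot\rangle_F$ is the inner product defined by $\dot F$. Since $W=0$ and $\chi'<0$, the bracket is at least $\frac14$. Since $\chi''=\frac12(1+f)^{-3}$, the two gradient terms together are at least
\[
-|\nabla\psi|_F^2/\chi''\ge-C|\psi|f^3\ge-Cf^2 .
\]
Also $|\Box\psi|\le C$ by \eqref{evol}. Using \eqref{ell}, we conclude that
\[
\Box W\ge\Big(\frac1{4n\Lambda\lambda^2}-C-o(1)\Big)f^2 .
\]
This is positive if $\delta$ is universally small and $j$ is large, which is a contradiction.

Thus $W>0$ on $\Sigma$. Where $|x'|\le1$ and $t\ge t_0-1$, this says that $\omega>\frac14+\frac18\lambda F$. A vertical segment from the graph of $\varphi$ to height $1$ starts in $\Omega_t$ and ends outside it. Since $\bn_z>0$ at each crossing of $M_t$, it crosses exactly once. The bounds on $v$ follow from the same inequality and \eqref{ell}.
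\end{proof}

\begin{prop}\label{top}
For $R\ge2$ there are universal constants $\eps(R)>0$ and $C(R)$ with the following property. If $(p,r)$ is $\eps(R)$-flat, then in its standard coordinates there is a smooth function $v$ on $Q_R$ such that $(x',v(x',t))$ is the highest point of $\bar\Omega_t$ on $\{x'\}\times[-R,R]$, and
\begin{align}\label{topest}
|v|+|Dv|\le1/R,\qquad|v_t|+|D^2v|\le C(R)F(p).
\end{align}
Moreover, there is a universal $C_1$ such that
\begin{align}\label{height}
|v|\le C_1F(p)\qquad\text{for }|x'|\le1,\ -2\le t\le-1 .
\end{align}
\end{prop}

We call the graph of $v$ the \emph{top sheet}. We may assume that $\eps(R)\le\eps(2)$.

\begin{proof}
It suffices to prove the first statement in a flat sequence. Lemma \ref{transport}, applied at $p_j$, gives a graph as in Lemma \ref{graph} with $t_0=-T_0$, where $T_0=T_0(3,\delta/8)$. So $v$ exists, with bounded derivatives, for $|x'|\le1$ and $-T_0-1\le t\le-T_0$. By Proposition \ref{half}(2) it describes the highest point of $\bar\Omega_t$ up to any fixed height.

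Define $s>0$ by $(T_0+1)s^2=(2R)^{-2}$. Given $(x',t)\in Q_{2R}$, use \eqref{dense} to choose new base points converging to $(x',0)$, with times converging to $t+(T_0+\frac12)s^2$. Applying the previous paragraph to these base points at scale $s$ gives $v$ on a neighbourhood of $(x',t)$ of fixed size. These local graphs agree on overlaps, since they describe highest points. Thus $v$ is defined on $Q_{2R}$, with $|v_t|+|Dv|+|D^2v|\le C(R)$. Proposition \ref{half}(2) and \eqref{dense} now show that $v\to0$ uniformly. By interpolation $Dv\to0$ on $Q_R$.

Take a slow point with $|x'|\le1$, with time in $[-\frac12R^{-2},-\frac13R^{-2}]$, and with $F\le m(R)F(p_j)$. Its outward normal geodesic of length $1$ is almost vertical, and does not return to the enclosed domain by Proposition \ref{half}(1). So this point is not below the graph of $v$, and hence lies on it. On the graph, \eqref{evol} is a linear, uniformly parabolic equation for $F$ with bounded coefficients. The Harnack inequality \cite{KS} gives $F\le C(R)F(p_j)$ over $Q_R$. With \eqref{ell} and \eqref{metric} this proves \eqref{topest}.

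For \eqref{height}, note that $(p,sr)$ is $\eps(2)$-flat for all $0<s\le1$. In the coordinates of $(p,r)$, its top sheet is a function $v_s$ on $\{|x'|\le2s,\ -4s^2\le t\le-s^2/4\}$. It satisfies $|\pt_tv_s|+|D^2v_s|\le CF(p)$, and $v_s=v_{s/2}$ where both are defined. For $|\xi|\le1$ put $a_s(\xi)=v_s(s\xi,-s^2)$. Then
\[
|a_s(0)-a_{s/2}(0)|+|a_s(\xi)-2a_{s/2}(\xi)+a_s(0)|\le CF(p)s^2 .
\]
Also $a_s(\xi)=o(s)$ as $s\to0$, because the solution is smooth at $p$ and tangent to $\Pi$ there. Summing over dyadic scales gives first $|a_s(0)|\le CF(p)s^2$, and then $|a_s(\xi)|/s\le CF(p)s$. The case $s=1$ and the bound on $v_t$ give \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
For $t\le T/2$ the function $k$ is bounded, by compactness. Let $u(p)\ge T/2$, and put $r_1=\eps(2)\min\{1/F(p),\ell(p)\}$. Let $q\in M_{u(p)}$ be at distance $r>0$ from $p$. If $r\ge r_1$ then $k\ge-2/r_1$. If $r<r_1$, then $(p,r)$ is $\eps(2)$-flat. In its standard coordinates $|q|=1$ and $q\in\bar\Omega_{-1}$, so $z(q)\le v(q',-1)$. By \eqref{height} and \eqref{defk}, this gives $k\ge-2C_1F(p)$ in the original scale. Since $\ell$ has a positive lower bound on $\{u\ge T/2\}$, the theorem follows.
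\end{proof}

We turn to the interior estimate, and assume \eqref{cone} from now on. Let $A^+$ and $A^-$ be symmetric matrices with non-zero eigenvalue vectors in $\Gamma_0$. By Weyl's inequality, $\lambda_{\max}(A^++A^-)\ge\lambda_i(A^+)+\lambda_{n+1-i}(A^-)$ for each $i$, with eigenvalues in increasing order. So \eqref{cone}, \eqref{ell} and compactness give a universal $c_1>0$ with
\begin{align}\label{sum}
\lambda_{\max}(A^++A^-)\ge c_1\big(F(A^+)+F(A^-)\big).
\end{align}

Call $(p,r)$ \emph{$\theta$-thin} if, in its standard coordinates, $F(p)\le\theta$ and there is a point $q$ with
\[
|q|\le\theta,\qquad-2\le u(q)\le-1,\qquad\bn_z(q)\le\tfrac12 .
\]
The next lemma says that a thin layer was relatively much thinner at a larger scale in the past.

\begin{lem}\label{thin}
There is a universal $C_2\ge2$, and for each $K\ge2$ a universal $\eps'(K)>0$, with the following property. If $(p,r)$ is $\eps'(K)$-flat and $\theta$-thin with $\theta\le K/C_2$, then there is a point $p_1$ with $u(p)-2K^2r^2\le u(p_1)\le u(p)$ such that $(p_1,Kr)$ is $(C_2\theta/K)$-thin.
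\end{lem}

\begin{proof}
We will fix universal constants $\sigma\le\frac14$ small and $\beta$ large. Take $\eps'(K)$ so small that the top sheet $v$ exists on $Q_R$ with $R=\max\{2K,1/\sigma\}$, and that $\|\bar g_{ab}-\delta_{ab}\|_{C^2(B_{2R})}\le\sigma\inf F$. For $|x'|\le K$ and $-3K^2\le t\le-1$ define
\[
\psi=b(t)\phi^2,\qquad\phi=1-|x'|^2/K^2,\qquad b(t)=b_0e^{-\beta(3+t/K^2)},
\]
where $b_0=C_3\theta$ and $C_3=2e^{3\beta}(C_1+2)$. We take $C_2=4C_3/\sigma$, so that $|D\psi|\le4b_0/K\le\sigma$.

Let $Z$ be the set of points $y\in M_t$, for $-3K^2\le t\le-1$, with $|y'|\le K$ and
\[
v(y',t)-\psi(y',t)\le z(y)<v(y',t).
\]
This set is compact, because the top sheet is an open piece of the solution. It contains the point $q$ in the definition of thinness. Indeed, $q$ is not on the top sheet, since $\bn_z(q)\le\frac12$, so it is below it. By \eqref{height} if $\theta\le1$, and by \eqref{topest} otherwise, its depth below the top sheet is at most $(C_1+2)\theta$. This is at most $\psi(q',u(q))$, since $|q'|\le K/2$.

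We claim that $Z$ contains a point at time $-3K^2$. If not, take a point $y\in Z$ at the earliest possible time. Then $z(y)=v-\psi$ and $\phi>0$ there, and the open segment from $y$ up to the top sheet lies in the enclosed domain. Near $y$ the solution is a graph $z=v^-(x',t)$ with the domain above it. Up to this time $v^-\le v-\psi$, with equality at $y$. Hence at $y$,
\[
|Dv^-|\le2\sigma,\qquad v_t^--v_t\ge-\psi_t,\qquad D^2v^--D^2v\le-D^2\psi .
\]
Let $A^-$ and $A^+$ be the Weingarten maps at $y$ and at the point of the top sheet above it, and let $S=F(A^+)+F(A^-)$. In suitable orthonormal frames, $A^-$ and $A^+$ differ from $D^2v^-$ and $-D^2v$ by at most $C\sigma S$. Therefore
\[
-\psi_t\le2S,\qquad-D^2\psi\ge A^++A^--C\sigma S\,\mathrm{Id}.
\]
Fixing $\sigma$ small and using \eqref{sum} and \eqref{ell}, we obtain
\[
\lambda_{\max}(-D^2\psi)\ge\tfrac12c_1S,\qquad\lambda_{\max}(D^2\psi)\le2\Lambda S .
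\]
The eigenvalues of $D^2\psi$ are $-4b\phi/K^2$ and $(8-12\phi)b/K^2$. The first inequality thus gives $S\le8b\phi/(c_1K^2)$. The second then gives $8-12\phi\le16\Lambda\phi/c_1$, so $\phi\ge c_2$ for a universal $c_2>0$. Finally $-\psi_t\le2S$ gives $\beta\le16/(c_1c_2)$. Choosing $\beta$ larger than this proves the claim.

On a vertical line through a point of $Z$ at time $-3K^2$, let $q_1$ be the highest point of $M_{-3K^2}$ below the top sheet. Its depth is at most $b_0$, and $\bn_z(q_1)\le0$. At later times $q_1$ is outside $\bar\Omega_t$, so the descending top sheet never reaches it. Hence $|v_t(q_1',t)|\le b_0/K^2$ for some $t\in[-2K^2,-K^2]$. Let $p_1$ be the corresponding point of the top sheet. Then
\begin{gather*}
F(p_1)\le2b_0/K^2,\qquad|p_1-q_1|\le b_0,\\
K^2\le u(p_1)-u(q_1)\le2K^2,\qquad\bn(p_1)\cdot\bn(q_1)\le\sigma .
\end{gather*}
If $\eps'(K)$ is small, the standard coordinates of $(p_1,Kr)$ are $C^1$-close to a similarity of the present ones. So $(p_1,Kr)$ is $(2b_0/K)$-thin, and $2b_0\le C_2\theta$.
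\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Put $K=2C_2$ and $\theta_0=\min\{1,\eps'(K)\}$. We first show that there is $r_*>0$, depending on the solution, such that
\begin{align}\label{nothin}
\text{no pair $(p,r)$ with $u(p)\ge T/2$ and $r\le r_*$ is $\theta_0$-thin.}
\end{align}
Choose $\rho>0$ so that $4K^2\rho^2\le T/4$ and $\rho\le\eps'(K)\ell$ on $\{u\ge T/4\}$. Start from a $\theta_0$-thin pair $(p,r)$ with $u(p)\ge T/2$. Lemma \ref{thin} produces $2^{-i}\theta_0$-thin pairs $(p_i,K^ir)$, and can be applied as long as $K^ir\le\rho$. The total time lost is at most $4K^2\rho^2$, so all these points lie in $\{u\ge T/4\}$. At the first $i$ with $K^ir>\rho$, thinness gives $\rho\inf F\le2^{-i}$. This bounds $i$ from above, and hence bounds $r$ from below, which proves \eqref{nothin}.

Let $\mu\ge8$ be a large universal constant, to be fixed below. Let $(p,r)$ be $\eps$-flat with $u(p)\ge3T/4$, where $\eps$ is universally small and $r$ is small depending on the solution. Then $(p,r)$ is not $\mu$-thin. Otherwise Lemma \ref{thin}, with $K$ replaced by $C_2\mu/\theta_0$, would contradict \eqref{nothin}. So in standard coordinates, $\bn_z>\frac12$ on $M_{-1}\cap B_\mu$. Moving down from the top sheet, the next point of $M_{-1}$ would have $\bn_z\le0$. By Proposition \ref{top} we may assume $|v|\le\delta/4$ for $|x'|\le\mu$, with $\delta$ as in Lemma \ref{graph}. It follows that
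\[
B_{\mu-1}\cap\{z<-\delta/4\}\subset\Omega_{-1}.
\]
In particular $\Omega_{-1}$ contains the ball of radius $(\mu-\delta)/4$ about each point $o=(x',-\mu/4)$ with $|x'|\le3$. By \eqref{evol} we have $\Box(|x-o|^2+4n\Lambda t)>0$ in $B_\mu$. By the maximum principle, $\Omega_0$ contains the concentric balls whose squared radius is smaller by $4n\Lambda$. If $\mu$ is large enough, these balls cover $\{|x'|\le3,\ -1\le z\le-\delta\}$.

Now apply Lemma \ref{graph} with $t_0=0$ and $\varphi\equiv-\delta$. For $-1\le t\le0$ the whole of $M_t\cap\{|x'|\le1,\ |z|\le1\}$ is a single graph with universally bounded derivatives up to second order. At $t=0$ this graph is tangent to $\Pi$ at the origin. Hence $\bar k(p)\le C/r$ in the original scale, with $C$ universal.

We may take $r=\min\{\eps/F(p),r_0\}$, where $r_0>0$ depends on the solution. Since $k$ and $F$ are bounded for $t\le3T/4$, this proves (1) and (2).

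For (3), take $r=\hat\eps/F(p)$, with $\hat\eps\le\min\{\eps,r_0\inf F\}$ fixed. The infimum of the tangent linear functions of $F$ along $\Gamma_0$ (the supremum, if $F$ is convex) is a uniformly elliptic concave (or convex) extension of $F|_{\Gamma_0}$ to all symmetric matrices. The Evans--Krylov estimate (see \cite{Wa}) therefore bounds the rescaled graph in $C^{2,\gamma'}$ for some $\gamma'>0$. So $F\ge\hat\eps/2$ on a backward neighbourhood of $p$ of fixed size, and the curvatures lie in a fixed compact subset of $\Gamma$ there. Schauder estimates then bound all derivatives at $p$, and scaling back gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{spaceforms}]
Since $\Gamma$ is convex, $H>0$ on $\Gamma$ and \eqref{cone} holds. We need only check uniform parabolicity. In a space form (see \cite{An94}),
\[
\Box h_i^j=\ddot F^{kl,pq}\nabla_ih_{kl}\nabla^jh_{pq}+\big(|A|_F^2-c\tr\dot F\big)h_i^j+2cF\delta_i^j ,
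\]
while $\Box F=(|A|_F^2+c\tr\dot F)F$.

In case (1) the first term on the right is negative semi-definite. At a spatial maximum, $\kappa_{\max}/F$ therefore grows at rate at most $2c(1-\kappa_{\max}\tr\dot F/F)$. So this ratio is bounded on $[0,T)$. As $H>0$, we get $|A|\le CF$, which keeps the curvatures uniformly away from $\pt\Gamma$.

In case (2) let $\Gamma_0$ be the convex symmetric cone generated by $\bar\Gamma_+$ and the initial curvatures. It is closed and lies in $\Gamma\cup\{0\}$. The right-hand side above is a multiple of $h$ plus a positive semi-definite term. So the tensor maximum principle preserves $\Gamma_0$.

In case (3) a preserved cone is provided by \cite{ALM15}; see also \cite[Section 1.1]{LL}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The hypotheses give $\pm\kappa\in\Gamma$. Let $B=\mathrm{diag}(\kappa)$. Then $\pm B+P$ has eigenvalues in $\Gamma$ for every matrix $P\ge0$. Choose a smooth function $w\ge0$ on $\{|x'|<1\}$ which vanishes only at $0$ and equals $\sqrt{1-|x'|^2}$ for $|x'|\ge\frac12$. The two graphs $z=\pm\eta w$ close up to a smooth immersed sphere which touches itself at the origin. Its Weingarten map satisfies $A_0\ge-C\eta$. Moreover, as $\eta\to0$, its normal $\bn$ tends to $\pm e$ wherever $|A_0|\le1$.

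Apply the map $(x',z)\mapsto(x',z+\frac\tau2B(x',x'))$, where $\eta\ll\tau\ll1$. In suitable frames the new Weingarten map is
\[
A=A_0-\tau\bn_zB^\top+O\big(\tau|A_0|+\tau^2\big),
\]
where $B^\top$ is the restriction of the quadratic form $B(x',x')$ to the tangent plane. Fix $C_0$ large before choosing $\tau$. Where $|A_0|\ge C_0\tau$, the matrix $A/|A_0|$ is close to a positive semi-definite matrix of norm one. Elsewhere $A/\tau$ is close to the compact set $\{\pm B+P:0\le P\le C_0\}$. In both cases the curvatures lie in $\Gamma$.

Now add $s$ times a bump function at the origin to $w$. For small $s>0$ the hypersurface is embedded. By short-time existence and continuous dependence, the immersed solutions starting from these hypersurfaces exist on a common time interval, with uniform smooth bounds and with curvatures in a compact subset of $\Gamma$. The two sheets over $x'=0$ start at distance $O(s)$ and approach each other at a rate bounded below. So for small $s$, embeddedness is lost at a first time $T$ inside this interval. On $[0,T)$ the speed is bounded. The function $k$ is not bounded, since a uniform two-sided sphere condition would make the limit at time $T$ embedded. By Theorem \ref{ext} the function $\underline k$ is bounded below, so $\bar k$ is unbounded.
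\end{proof}

\end{document}
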